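\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\map}{\mathrm{Map}\,}
\newcommand{\spn}{\mathrm{Span}\,}
\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\iso}{\cong}

\title{Bicategories of Spans by Way of Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The characterization of bicategories of spans due to Lack, Walters, and Wood
is given a short proof, based on the observation that composition with a
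comonadic left adjoint in a cartesian bicategory with a comonadic map from
each object to the unit induces equivalences of slice categories.
\end{abstract}

\section{Introduction}\label{intro}

Fix a finitely complete category $\E$. The left adjoints, or \emph{maps}, of
the bicategory $\spn\E$ are, up to isomorphism, the spans $(1,X,g)$ given by
arrows $g\colon X\to A$ of $\E$, and the right adjoint $g^*$ is the reversed
span \cite{cks}. Hence $\map\spn\E$ is biequivalent to $\E$ and has finite
products. The hom-categories are the slices $\E/(X\x A)$, which also have
finite products, and the identity span on the terminal object is terminal in
its hom-category. The tensor product derived from these two kinds of product
takes two spans to their componentwise product. It is a pseudofunctor because
products commute with pullbacks. So $\spn\E$ is a \emph{cartesian bicategory};
the definition is recalled in \ref{cart}.

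Composition with a map $g\colon X\to A$ is the functor
$$\E/(Z\x X)\iso\bigl(\E/(Z\x A)\bigr)\big/(1\x g)\longrightarrow\E/(Z\x A)\,.$$
This is the forgetful functor from a slice of a category with binary products,
so it is comonadic. Next, suppose that a span from $A$ to $A$ carries a comonad
structure. The counit forces its legs to be one and the same arrow
$g\colon X\to A$, and the counit laws force the comultiplication to be the
diagonal $X\to X\x_AX$. The comonad is therefore $gg^*$, and $g$ provides an
Eilenberg-Moore object for it. Thus $\bB=\spn\E$ satisfies the following two
axioms.

\begin{axiom}\label{em}
Eilenberg-Moore objects exist for all comonads in $\bB$.
\end{axiom}

\begin{axiom}\label{mc}
All maps in $\bB$ are comonadic.
\end{axiom}

Lack, Walters, and Wood \cite[Theorem 5.2]{lww} proved the converse: a cartesian
bicategory satisfying these axioms is a bicategory of spans. Our aim is a
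simpler proof of their theorem, which appears in full as Theorem~\ref{main}.

The original proof first shows that all objects are Frobenius and separable,
and draws on the theory of Frobenius objects in \cite{ww}. It uses the Frobenius
law to construct comultiplications, obtains tabulations by composing two
biadjunctions involving auxiliary bicategories of comonads and of squares, and
then shows by a calculation with the Beck condition that every span is a
tabulation. Aleiferi \cite{ale} treated the corresponding question for double
categories. Hoshino and Nasu \cite{hn} recovered the theorem from their
characterization of double categories of relations relative to a factorization
system, which again passes through the Frobenius law and the Beck condition.
Characterizations of spans by other axioms are found in \cite{cks} and
\cite{wal}.

The proof below rests instead on one observation. If $I$ is the terminal object
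of $\map\bB$, then a comonad on $I$ acts on each category $\bB(Z,I)$ by binary
product with a fixed object, so its coalgebras form a slice category. By
Axiom~\ref{mc}, composition with any map therefore induces equivalences
$$\bB(Z,X)/K\simeq\bB(Z,A)/gK\,.$$
From these we read off that every arrow has the form $ax^*$, and that the
2-cells between such arrows are the morphisms of spans. Pullbacks and the Beck
condition come last, as consequences. We need no Frobenius or separability
conditions and no auxiliary bicategories, and the tensor product is used in a
single lemma. The only result quoted in proving the converse is the standard
fact that an Eilenberg-Moore object generates its comonad by an adjunction.

Several ingredients have earlier sources. The plan of writing an arrow $X\to A$
as $rGp^*$, for a comonad $G$ on $X\x A$, is that of \cite{lww}, as is the short
argument for Lemma~\ref{discrete}. The use of arrows with codomain $I$ goes back
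to the locally ordered theory of \cite{cw} and is prominent in \cite{hn}.
Fibrational properties of composition with a map, in bicategories of spans
themselves, appear in \cite{poly}, and are closely related to the generic
factorizations of \cite{wal}. The description of a slice as a category of
coalgebras is folklore.

\section{Preliminaries}\label{prelim}

We take identities in a bicategory $\bB$ to be strict and omit associativity
constraints. Juxtaposition denotes horizontal composition and a dot denotes
vertical composition. A map $f$ comes with an adjunction $f\dashv f^*$, with
unit $\eta_f$ and counit $\epsilon_f$; for an identity we choose the trivial
adjunction. The maps, with all 2-cells between them, form the bicategory
$\bM=\map\bB$. The functors $R\mapsto Rf$ and $R\mapsto f^*R$ between
hom-categories are right adjoints, so they preserve products and terminal
objects.

\subsection{}\label{cart}
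Suppose that $\bM$ has finite products in the bicategorical sense. We write
$p$ and $r$ for the projections of a binary product, $d_X\colon X\to X\x X$ for
the diagonal, and $t_X\colon X\to I$ for the map to the terminal object, with
$t_I=1_I$. Suppose also that each hom-category of $\bB$ has finite products. For
these we write $\wedge$, with projections $\pi$ and $\rho$, and
$!_R\colon R\to\top$. Put
$$R\ox R'=p^*Rp\wedge r^*R'r\,.$$
This operation is a lax functor. Its composition constraint
\begin{equation}\label{constraint}
(R\ox R')(F\ox F')\longrightarrow RF\ox R'F'
\end{equation}
has first component
$$(R\ox R')(F\ox F')\xrightarrow{\ \pi\pi\ }p^*Rpp^*Fp
\xrightarrow{\ p^*R\epsilon_pFp\ }p^*RFp\,,$$
and its second component is formed likewise from $\rho\rho$ and $\epsilon_r$.
Following \cite{ckww}, $\bB$ is \emph{cartesian} when the constraints of $\ox$
are invertible and $1_I$ is terminal in $\bB(I,I)$. In that case $t_X=1_It_X$ is
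terminal in $\bB(X,I)$, and we may take $\top=t_A^*t_X$ in $\bB(X,A)$.

\subsection{}\label{comonads}
An \emph{Eilenberg-Moore object} for a comonad $G$ on $A$ is an arrow
$z\colon S\to A$ with a $G$-coaction which induces, for every $Z$, an
equivalence from $\bB(Z,S)$ to the category of coalgebras for the comonad
$\bB(Z,G)$ on $\bB(Z,A)$. Such a $z$ is a map, and $zz^*\iso G$ \cite{ftm}.
A map $g\colon X\to A$ is \emph{comonadic} if, with the coaction $g\eta_g$, it is
an Eilenberg-Moore object for $gg^*$. This says that each functor $\bB(Z,g)$ is
comonadic. In particular these functors are then faithful and reflect
isomorphisms.

\subsection{}\label{canon}
The statement of the theorem involves a canonical pseudofunctor
$C\colon\spn\bM\to\bB$. Its construction is standard (see
\cite[Theorem A.2]{her} and \cite[5.1]{lww}), but we give it in the form that we
shall use.

Let $\bM$ be \emph{essentially locally discrete}: there is at most one 2-cell
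from one map to another, and it is invertible. Then $\bM$ is biequivalent to the
category $\E$ of isomorphism classes of maps. We represent arrows of $\E$ by
chosen maps, write $\spn\bM$ for $\spn\E$, and insert the unique isomorphisms
between maps without mention.

For a span $s=(x,S,a)$ from $X$ to $A$, put $Cs=ax^*$. Call a 2-cell $a\to Rx$
an \emph{element of $R$ at $s$}. By adjunction, the element
$\omega_s=a\eta_x$ of $Cs$ is universal: the rule
$\theta\mapsto\theta x\cdot\omega_s$ is a bijection from 2-cells $Cs\to R$ to
elements of $R$ at $s$. Elements can be restricted along morphisms of spans, by
whiskering. For $h\colon s\to s'$, let $Ch\colon Cs\to Cs'$ correspond to the
restriction $\omega_{s'}h$. This defines functors $C_{X,A}$ from the category of
spans from $X$ to $A$ to $\bB(X,A)$.

Now let $\E$ have pullbacks, and compose $s=(x,M,a)$ with $s'=(b,N,c)$:
$$\xymatrix@R=1.1pc@C=1.4pc{
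&&P\ar[dl]_u\ar[dr]^v\\
&M\ar[dl]_x\ar[dr]_a&&N\ar[dl]^b\ar[dr]^c\\
X&&A&&B}$$
The pullback satisfies the \emph{Beck condition} if the mate
$\beta\colon vu^*\to b^*a$ of $bv\iso au$ is invertible. Elements
$\alpha\colon f\to Rg$ and $\alpha'\colon k\to R'f$ paste to an element
$R'\alpha\cdot\alpha'$ of $R'R$. Let $\phi\colon C(s's)\to(Cs')(Cs)$ correspond
to the paste of $\omega_su$ and $\omega_{s'}v$. Explicitly, $\phi$ is
$c\beta x^*$, once $(xu)^*$ is identified with $u^*x^*$.

Pasting is associative, unital, natural in $R$ and $R'$, and compatible with
restriction. Consequently, in each naturality, associativity, or unit axiom for
$\phi$, both sides correspond to the same element: the paste of the $\omega$'s
of the spans in the codomain, restricted to the vertex of the span in the
domain. So the axioms hold. If all pullbacks satisfy the Beck condition then
$\phi$ is invertible, and $C$ is a pseudofunctor which is the identity on
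objects.

\section{Interchange in Cartesian Bicategories}\label{inter}

In this section $\bB$ is an arbitrary cartesian bicategory. We begin by
rewriting the invertibility of (\ref{constraint}) in terms of local products.

\begin{lemma}\label{interchange}
Let $X\xleftarrow{p}P\xrightarrow{r}Y$ be any product diagram in $\bM$. For
$F\colon Z\to X$, $F'\colon Z\to Y$, $R\colon X\to W$, and $R'\colon Y\to W$, the
2-cell
$$\chi\colon(Rp\wedge R'r)(p^*F\wedge r^*F')\longrightarrow RF\wedge R'F'$$
with components $R\epsilon_pF\cdot\pi\pi$ and $R'\epsilon_rF'\cdot\rho\rho$ is
invertible.
\end{lemma}

\begin{proof}
First let $P$ be the chosen product. Whisker (\ref{constraint}) with $d_W^*$ on
the left and $d_Z$ on the right. Both operations preserve local products, and
$pd\iso1\iso rd$, so we have isomorphisms
$$d_W^*(R\ox R')\iso Rp\wedge R'r\,,\qquad
(F\ox F')d_Z\iso p^*F\wedge r^*F'\,,$$
$$d_W^*(RF\ox R'F')d_Z\iso RF\wedge R'F'\,,$$
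each compatible with the projections. Under these, the whiskered constraint has
the same components as $\chi$, so $\chi$ is invertible. Any other product
diagram is isomorphic to $(pe,re)$ for an equivalence $e$. The change inserts
$ee^*$ between the two factors of the domain and precomposes $\chi$ with a
whiskering of the invertible $\epsilon_e$.
\end{proof}

Only three instances are needed, each obtained by taking some of the arrows to
be terminal.

\begin{corollary}\label{three}\leavevmode
\begin{enumerate}[$i)$]
\item Every $R\colon X\to A$ is isomorphic to $(Rp\wedge r)p^*$, where $p$ and
$r$ are the projections of $X\x A$.
\item For $U\colon I\to I$ and $F\colon Z\to I$, the following is a product
diagram in $\bB(Z,I)$:
$$F\xleftarrow{\ !_UF\ }UF\xrightarrow{\ U!_F\ }Ut_Z\,.$$
\item For $H\colon Z\to I$, put $G=1_Z\wedge t_Z^*H$, with first projection
$\epsilon\colon G\to1_Z$. Then $t_ZG\iso H$ and, for each $R\colon Z\to W$, the
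following is a product diagram in $\bB(Z,W)$:
$$R\xleftarrow{\ R\epsilon\ }RG\xrightarrow{\ !_RG\ }\top G\,.$$
\end{enumerate}
\end{corollary}

\begin{proof}
$i)$ Use the product $X\x A$, with $F=1_X$, $F'=\top$, and $R'=1_A$. Since
$r^*\top$ is terminal, $\chi$ becomes an isomorphism $(Rp\wedge r)p^*\to R$.

$ii)$ Use the product diagram $(1_I,1_I)$, with $R=1_I$, $R'=U$, and $F'=t_Z$.
Since $1_I$ and $t_Z$ are terminal, $\chi$ becomes the 2-cell
$UF\to F\wedge Ut_Z$ with the stated components.

$iii)$ Use the product diagram $(1_Z,t_Z)$, with $F=1_Z$, $F'=H$, and
$R'=t_W^*$. Since $R't_Z=\top$, the 2-cell $\chi$ becomes an isomorphism
$RG\to R\wedge t_W^*H$. Its components are $R\epsilon$ and $\theta\cdot{!_R}G$,
where
$$\theta=t_W^*\epsilon_{t_Z}H\cdot\top\rho\colon\top G\to t_W^*H$$
does not depend on $R$. The case $R=\top$ shows that $\theta$ is invertible,
which gives the product diagram. For $W=I$, the 2-cell $\theta$ is an
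isomorphism $t_ZG\iso H$.
\end{proof}

\begin{proposition}\label{comonad}
For every $H\colon Z\to I$ there is a comonad $G$ on $Z$ with $t_ZG\iso H$.
\end{proposition}

\begin{proof}
Take $G$ and $\epsilon$ as in Corollary~\ref{three}$iii)$. We use its product
diagram for $R=G$, $R=1_Z$, and $R=GG$ in turn. By the first, there is a
$\delta\colon G\to GG$ with
$$G\epsilon\cdot\delta=1_G\qquad\text{and}\qquad
{!_G}G\cdot\delta={!_{1_Z}}G\,.$$
By the second, the remaining counit law $\epsilon G\cdot\delta=1_G$ follows from
$$\epsilon\cdot\epsilon G\cdot\delta=\epsilon\cdot G\epsilon\cdot\delta=\epsilon
\qquad\text{and}\qquad
{!_{1_Z}}G\cdot\epsilon G\cdot\delta={!_G}G\cdot\delta={!_{1_Z}}G\,.$$
By the third, $GG\epsilon$ and $G\epsilon G$ are jointly monic, because
${!_{GG}}G={!_G}G\cdot G\epsilon G$. The counit laws show that each of them,
composed with either $G\delta\cdot\delta$ or $\delta G\cdot\delta$, gives
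$\delta$. So $\delta$ is coassociative.
\end{proof}

\section{Slices of Hom-Categories}\label{slices}

From now until Theorem~\ref{main}, $\bB$ is a cartesian bicategory satisfying
Axioms~\ref{em} and~\ref{mc}.

\begin{lemma}\label{discrete}
Composition with a map reflects invertibility of 2-cells, and $\bM$ is
essentially locally discrete.
\end{lemma}

\begin{proof}
For a map $g\colon X\to A$ we have $t_Ag\iso t_X$. So $\bB(Z,g)$ reflects
isomorphisms, because $\bB(Z,t_X)$ does. For maps $f,g\colon X\to A$ there is
exactly one 2-cell $t_Af\to t_Ag$, and it is invertible. The second claim
follows, since $\bB(X,t_A)$ is faithful and reflects isomorphisms.
\end{proof}

\begin{proposition}\label{slice}
For each map $g\colon X\to A$ and each arrow $K\colon Z\to X$, composition with
$g$ is an equivalence
$$\bB(Z,X)/K\longrightarrow\bB(Z,A)/gK\,.$$
\end{proposition}

\begin{proof}
Consider first $g=t_X$. Let $U=t_Xt_X^*$ be the comonad it generates, with
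counit $\epsilon={!_U}$ and comultiplication $\delta$. By
Corollary~\ref{three}$ii)$, to give $\xi\colon F\to UF$ in $\bB(Z,I)$ with
$\epsilon F\cdot\xi=1_F$ is to give the 2-cell $U!_F\cdot\xi\colon F\to Ut_Z$.
Moreover, a 2-cell $F\to F'$ commutes with two such $\xi$ and $\xi'$ exactly when
it lies over $Ut_Z$.

Every such $\xi$ is coassociative. Indeed, the same product diagram for $UF$ in
place of $F$ shows that $\epsilon UF$ and $U\epsilon F$ are jointly monic,
because $U!_{UF}=U!_F\cdot U\epsilon F$. Each of them, composed with either
$\delta F\cdot\xi$ or $U\xi\cdot\xi$, gives $\xi$.

Thus the category of $U$-coalgebras is the slice $\bB(Z,I)/Ut_Z$. As $t_X$ is
comonadic, $\bB(Z,t_X)$ is an equivalence followed by the forgetful functor of
this slice. Both of these functors induce equivalences on slices, which settles
the case $g=t_X$.

For general $g$, consider
$$\bB(Z,X)/K\longrightarrow\bB(Z,A)/gK\longrightarrow\bB(Z,I)/t_AgK\,.$$
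The second functor is an equivalence by the case just proved. So is the
composite, since $t_Ag\iso t_X$. Hence so is the first.
\end{proof}

\begin{proposition}\label{factor}
Every arrow $R\colon X\to A$ is isomorphic to $ax^*$ for some span of maps
$(x,S,a)$.
\end{proposition}

\begin{proof}
Put $Z=X\x A$ and $K=Rp\wedge r\colon Z\to A$. By Proposition~\ref{comonad}
there is a comonad $G$ on $Z$ with $t_ZG\iso t_AK$. The 2-cells
$\rho\colon K\to r$ and $r\epsilon\colon rG\to r$ are objects of $\bB(Z,A)/r$.
By Proposition~\ref{slice}, composition with $t_A$ is an equivalence
$$\bB(Z,A)/r\longrightarrow\bB(Z,I)/t_Ar\iso\bB(Z,I)\,,$$
where the isomorphism holds because $t_Ar$ is terminal. Our two objects have
isomorphic images, since $t_ArG\iso t_ZG\iso t_AK$. So $K\iso rG$. By
Axiom~\ref{em}, $G\iso zz^*$ for a map $z$. Now Corollary~\ref{three}$i)$ gives
\[R\iso Kp^*\iso rzz^*p^*\iso(rz)(pz)^*\,.\qedhere\]
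\end{proof}

\begin{corollary}\label{total}
An arrow $F\colon X\to A$ with $t_AF\iso t_X$ is a map.
\end{corollary}

\begin{proof}
Write $F\iso ax^*$. The maps $t_Xx$ and $t_Aa$ are isomorphic, so
$t_Xxx^*\iso t_AF\iso t_X$. Thus $t_X\epsilon_x$ is a 2-cell between terminal
objects and is invertible. By Lemma~\ref{discrete}, $\epsilon_x$ is invertible.
Then $x\eta_x$ is invertible by a triangle identity, and the same lemma shows
that $\eta_x$ is invertible. So $x^*$ is an equivalence and $ax^*$ is a map.
\end{proof}

\section{Recognition of Bicategories of Spans}\label{recog}

By Lemma~\ref{discrete}, the category $\E$ and the functors $C_{X,A}$ of
\ref{canon} are defined.

\begin{proposition}\label{local}
Each functor $C_{X,A}$ is an equivalence.
\end{proposition}

\begin{proof}
Essential surjectivity is Proposition~\ref{factor}. Let $s=(x,S,a)$ and
$s'=(y,T,b)$ be spans from $X$ to $A$, and put $K=y^*x\colon S\to T$. The 2-cells
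$Cs\to Cs'$ correspond to the 2-cells $a\to bK$. For a morphism
$h\colon s\to s'$, the 2-cell $Ch$ corresponds to
$$a\iso bh\xrightarrow{\ b\kappa_h\ }bK\,,$$
where $\kappa_h\colon h\to y^*x$ is the transpose of $yh\iso x$. We apply
Proposition~\ref{slice} to $b$ and $K$.

Any $\alpha\colon a\to bK$ is, by that proposition, an isomorphism $a\iso bh$
followed by $b\kappa$, for some arrow $h\colon S\to T$ and some
$\kappa\colon h\to K$. Since
$$t_Th\iso t_Abh\iso t_Aa\iso t_S\,,$$
Corollary~\ref{total} shows that $h$ is a map. The transpose $yh\to x$ of
$\kappa$ is then a 2-cell between maps, and so is the unique isomorphism. Thus
$h$ is a morphism of spans, $\kappa=\kappa_h$, and $\alpha$ corresponds to $Ch$.
This proves fullness.

If $Ch=Ch'$ then $b\kappa_h$ and $b\kappa_{h'}$ are isomorphic objects of
$\bB(S,A)/bK$. By the same proposition $h\iso h'$, so $h=h'$ in $\E$. This proves
faithfulness.
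\end{proof}

\begin{corollary}\label{beck}
The category $\E$ has pullbacks, and they satisfy the Beck condition.
\end{corollary}

\begin{proof}
Given maps $a\colon M\to A$ and $b\colon N\to A$, choose a span $(u,P,v)$ with
$vu^*\iso b^*a$. For any span $(m,T,n)$ from $M$ to $N$,
Proposition~\ref{local} and adjunction give bijections
$$\{\text{morphisms }(m,T,n)\to(u,P,v)\}\iso\bB(M,N)(nm^*,b^*a)
\iso\bB(T,A)(bn,am)\,.$$
The last set has one element if $am=bn$ in $\E$, and is empty otherwise. The
identity morphism of $(u,P,v)$ shows that $au=bv$ in $\E$, and the bijections
then say that $(u,P,v)$ is a pullback.

Any pullback $(m,T,n)$ of $a$ and $b$ is isomorphic to this one, so
$nm^*\iso b^*a$. There is only one 2-cell $nm^*\to b^*a$. The mate in the Beck
condition is therefore this isomorphism.
\end{proof}

\begin{theorem}[Lack, Walters, and Wood]\label{main}
These three conditions on a bicategory $\bB$ are equivalent:
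\begin{enumerate}[$i)$]
\item $\bB$ is biequivalent to $\spn\E$ for some finitely complete category
$\E$;
\item $\bB$ is cartesian, all its comonads have Eilenberg-Moore objects, and all
its maps are comonadic;
\item $\map\bB$ is essentially locally discrete and has finite limits, its
pullbacks satisfy the Beck condition in $\bB$, and the canonical pseudofunctor
$C\colon\spn\map\bB\to\bB$ is a biequivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
$[i)\Longrightarrow ii)]$ The conditions in $ii)$ are invariant under
biequivalence, and they were verified for $\spn\E$ in the Introduction.

$[ii)\Longrightarrow iii)]$ By Lemma~\ref{discrete}, $\map\bB$ is essentially
locally discrete. It has the terminal object $I$ and, by Corollary~\ref{beck},
pullbacks satisfying the Beck condition. So it has finite limits, and \ref{canon}
provides the pseudofunctor $C$. This is the identity on objects and, by
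Proposition~\ref{local}, an equivalence on hom-categories.

$[iii)\Longrightarrow i)]$ Take for $\E$ the category of isomorphism classes of
maps.
\end{proof}

\begin{remark}
Axiom~\ref{mc} was used only in Lemma~\ref{discrete} and
Proposition~\ref{slice}, and there only for the maps $t_X\colon X\to I$. In
condition $ii)$ it is therefore enough to ask that these maps be comonadic.
\end{remark}

\end{document}
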